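\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Curves in $C^{(2)}$ and non-jacobians]{Curves in $C^{(2)}$ and
non-jacobians:\\ a short proof of a theorem of Izadi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A jacobian contains many curves that one can write down, and one may hope
to carry some of them over to other abelian varieties by deformation. The
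first thing to decide is whether this can be done to first order. Izadi
\cite{I1} studied this question for the curves in the symmetric square
defined by pencils. We give a short proof of her theorem, which also
eliminates the exceptional case in its statement. We first recall the
context.

Let $(A,\Theta)$ be a complex principally polarized abelian variety of
dimension $g\geq 4$, and let $\gamma=[\Theta]^{g-1}/(g-1)!$ be its minimal
class. Matsusaka \cite{Ma} showed that only jacobians contain irreducible
curves of class $\gamma$. Prym varieties contain curves of class $2\gamma$.
Engel, de Gaay Fortman and Schreieder \cite{EGS} proved that, when
$(A,\Theta)$ is very general, the class of every curve is an even multiple
of $\gamma$.

Now let $A=JC$ be the jacobian of a non-hyperelliptic curve, and let
$\cJ_g$ be the jacobian locus. The first order deformations of an Abel
curve $C\subset JC$ are controlled by the multiplication of holomorphic
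differentials (Griffiths \cite{Gri}; see also \cite{LS}). Lombardi and
Tirabassi \cite{LT} showed that the subvarieties $W_e$, $1\leq e\leq g-2$,
follow $JC$ only along $\cJ_g$. A curve in $W_2\cong C^{(2)}$ may
nevertheless deform when the surface does not.

A pencil $L$ of degree $d$ on $C$ defines a curve $X_2(L)\subset C^{(2)}$,
whose points are the divisors of degree $2$ contained in a member of $L$
(the scheme structure is given in \ref{defX}). When $L$ is a general pencil
of degree $4$, Recillas' construction \cite{Re} exhibits $X_2(L)$ as a
Prym-embedded curve, so that it does leave $\cJ_g$. We prove that no higher
degree is possible.

\begin{theorem}\label{main}
Let $C$ be a non-hyperelliptic curve of genus $g\geq 4$ and let $L$ be a
pencil of degree $d\geq 4$ on $C$, complete or not, with or without base
points. If $X_2(L)$ deforms to first order with $JC$ in a direction $\eta$
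out of $\cJ_g$, then $d=4$.
\end{theorem}

The main theorem of \cite{I1} has the same hypotheses. It concludes that
either $d=4$, or $d=5$, $g=4$ and the pair $(C,L)$ is of a very special
kind (among other conditions, $C$ has a single $g^1_3$, equal to $|3t|$,
and $5t\in L\subset|K-t|$). Theorem \ref{main} therefore contains it, and
shows that the second alternative, in which a deformation was considered
likely in \cite{I1}, does not occur. For the analogous curves in $C^{(e)}$,
$e>2$, which we do not treat, see \cite{I2}.

The proof in \cite{I1} evaluates $\eta$ on the tangent cones at those
singular points of translates of $\Theta$ which lie on $X_2(L)$. It relies
on Green's theorem on quadrics of rank four \cite{Gre}, on Mumford's
theorem on special divisors, on a dimension count which requires a study of
multiple covers, and on separate arguments in genus $4$, $5$ and $6$. We
need none of these, and the theta divisor will not appear.

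Our argument is the following. We must show that $\eta$ annihilates the
kernel $R$ of the multiplication map $H^0(K)^{\otimes 2}\ra H^0(2K)$ when
$d\geq 5$. If $X_2(L)$ deforms, the obstruction to deforming $C^{(2)}$ is
divisible by the equation of $X_2(L)$, and the values of $\eta$ on $R$ are
read off by restricting this obstruction to Abel curves (Section
\ref{sectobs}). In Section \ref{sectvan} the K\"unneth formula shows that
such divisible classes vanish in certain bundles of rank one or two. For a
complete pencil this suffices, because Petri's generators of $R$, recalled
in the Appendix, come from the bundles of rank two. For an incomplete
pencil, the equation of $X_2(L)$ is a linear combination of equations of
curves containing an Abel curve, and we conclude by linearity. Both cases
are in Section \ref{sectproof}.

The passage to the normal bundle of $C^{(2)}$ and the description of the
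class of $X_2(L)$ come from \cite[Section 2]{I1}. The rank one case of our
vanishing statement is, in another language, the computation behind
\cite[Lemma 5.1]{I1}. We reprove what we use. Studying kernel bundles by
projection from general points is a technique of Green and Lazarsfeld
\cite{GL}, and evaluation maps on symmetric products are familiar from the
work of Voisin \cite{Vo} and Ein and Lazarsfeld \cite{EL} on syzygies. What
we add is the use of the rank two bundles in this problem, and the
linearity argument.

\section{Notation and Conventions}\label{notation}

Throughout, $C$ is a smooth projective non-hyperelliptic complex curve of
genus $g\geq 4$, with canonical divisor $K$, and $A:=Pic^2C\cong JC$. We
use the same letter for a divisor or a linear system and for its invertible
sheaf. Thus $H^0(L)$ is the space of all sections of the sheaf of $L$, and
the pencil $L$ is complete when $h^0(L)=2$. We write $(x,y)$ for a point of
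$C^2$, $pr_1,pr_2$ for the projections, $\Delta$ for the diagonal, and
$\pi:C^2\ra C^{(2)}$ for the quotient map. We put
$H\boxtimes H:=pr_1^*H\otimes pr_2^*H$.

Let $V:=H^0(K)$. For an effective divisor $D$ we regard $H^0(K-D)$ as a
subspace of $V$, and we define
\[
R:=\ker\big(V\otimes V\ra H^0(2K)\big),\qquad
R(D):=R\cap\big(H^0(K-D)\otimes V\big).
\]
Think of $\tau\in V\otimes V$ as a differential $\tau(z,x)$ in two
variables. Then $\tau\in R$ means that $\tau(x,x)=0$ for all $x$, and
$\tau\in R(p)$ means that, in addition, $\tau(p,x)=0$ for all $x$. We put
$u\wedge v:=u\otimes v-v\otimes u$, so that
$\wedge^2H^0(K-D)\subset R(D)$.

Besides Riemann--Roch and Serre duality, we use three classical facts about
$C$ (see \cite[III.1 and IV.1]{ACGH}).
\begin{enumerate}
\item[(a)] The map $C^{(2)}\ra A$ is an embedding. Its conormal space at
$x+y$ is $H^0(K-x-y)\subset V=H^0(\Omega^1_A)$.
\item[(b)] (General position.) If $D$ is a general effective divisor of
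degree $n\leq g-2$, then $h^0(K-D)=g-n$ and $|K-D|$ has no base points.
\item[(c)] (Clifford's inequality.) If $h^0(D)>0$ and $h^0(K-D)>0$, then
$h^0(D)\leq\frac12\deg D+1$.
\end{enumerate}

\section{The curve $X$ and the obstruction class $\nu(\eta)$}\label{sectobs}

\subsection{}\label{defX}
Let $L$ be the pencil spanned by $s_0,s_1\in H^0(L)$. As in \cite{I1}, the
curve $X:=X_2(L)$ is the following divisor on $C^{(2)}$. If $L$ has no base
points, it is the reduced curve of all $x+y$ contained in a member of $L$.
In general, one takes this curve for the moving part of $L$ and adds the
curve $b+C$ for each base point $b$, counted with its multiplicity. Put
$Y:=\pi^*X$.

An element of $\wedge^2H^0(L)$ is a section of $L\boxtimes L$ which
vanishes on $\Delta$. We shall regard it as a section of
$(L\boxtimes L)(-\Delta)$.

\begin{lemma}\label{class}
The divisor $Y$ is the zero divisor of the section $F:=s_0\wedge s_1$ of
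$(L\boxtimes L)(-\Delta)$. In particular
$\cO_{C^2}(Y)\cong(L\boxtimes L)(-\Delta)$.
\end{lemma}

\begin{proof}
If $L$ has no base points, the zero divisor of $s_0(x)s_1(y)-s_1(x)s_0(y)$
is $C\times_{\bP^1}C$. It is reduced because $C\ra\bP^1$ is finite and
generically \'etale. Since $\pi$ is \'etale outside $\Delta$, this divisor
is $\Delta+\pi^*X$. A base point $b$ adds
$b\times C+C\times b=\pi^*(b+C)$ to both sides.
\end{proof}

\subsection{}\label{jac}
An Abel map identifies $H^1(\cO_A)$ with $H^1(\cO_C)=V^*$, independently
of its base point. Hence $H^1(T_A)=V^*\otimes H^1(\cO_A)$ is dual to
$V\otimes V$, and we write $(\eta,\tau)$ for the pairing. The map
$H^1(T_C)\ra H^1(T_A)$ which sends a deformation of $C$ to that of its
jacobian is the transpose of multiplication $V\otimes V\ra H^0(2K)$ (see
\cite{OS}). So its image is the annihilator of $R$, and
\[
\eta\ \hbox{ is a direction out of }\cJ_g
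\quad\Longleftrightarrow\quad
(\eta,\tau)\neq0\ \hbox{ for some }\tau\in R.
\]
In \cite{I1} the class $\eta$ is also taken to be symmetric, so that the
polarization deforms. We shall not need this.

\subsection{}
Let $N:=\pi^*N_{C^{(2)}/A}$. By (a), its dual $N^*$ is the subbundle of
$V\otimes\cO_{C^2}$ with fiber $H^0(K-x-y)$ at $(x,y)$. Pulling back to
$C^2$ and projecting to $N$ gives a map
\[
\nu:H^1(T_A)\lra H^1(C^2,N).
\]
We say that $X$ deforms in the direction $\eta$ if it extends to a closed
subscheme, flat over $\bC[\epsilon]/(\epsilon^2)$, of the deformation of
$A$ defined by $\eta$.

\begin{lemma}\label{divisible}
If $X$ deforms in the direction $\eta$, then $\nu(\eta)=F\xi$ for some
$\xi\in H^1(N(-Y))$.
\end{lemma}

\begin{proof}
The deformation of $A$ is obtained by gluing the trivial deformations of
affine open sets $U_i$ by automorphisms $1+\epsilon\eta_{ij}$, where the
vector fields $\eta_{ij}$ represent $\eta$. Over $U_i$, the ideal of the
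deformation of $X$ has the form
\[
\{a+\epsilon b:\ a\in\cI_X,\ b|_X=v_i(a)\}
\]
for a homomorphism $v_i:\cI_X\ra\cO_X$. This holds for any closed
subscheme, reduced or not \cite[Proposition 2.3]{Ha}. Since these ideals
glue, we have $\eta_{ij}(a)|_X=v_j(a)-v_i(a)$. The restrictions of the
$v_i$ to $\cI_{C^{(2)}}\subset\cI_X$ are local sections of
$N_{C^{(2)}/A}|_X$, so the image of $\eta$ in $H^1(N_{C^{(2)}/A}|_X)$ is
zero. Therefore $\nu(\eta)|_Y=0$, and we conclude by the exact sequence
\[
H^1(N(-Y))\stackrel{F}{\lra}H^1(N)\lra H^1(N|_Y).\qedhere
\]
\end{proof}

\subsection{}\label{pairing}
Let $p\in C$ and identify $C\times p$ with $C$. If $\tau\in R(p)$, then
$x\mapsto\tau(\,\cdot\,,x)$ is a section of $V\otimes\cO_C(K)$ whose value
at $x\neq p$ lies in $H^0(K-x-p)\otimes K|_x$. It is therefore a section of
the subbundle $N^*|_{C\times p}\otimes K$. For $\zeta\in H^1(N)$ we may
thus define
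\[
\langle\zeta,\tau\rangle_p:=\tau\cdot\zeta|_{C\times p}\in H^1(K)=\bC.
\]
The map $C\times p\ra A$ is an Abel map. So, by the definition of the
pairing in \ref{jac},
\begin{equation}\label{compat}
\langle\nu(\eta),\tau\rangle_p=(\eta,\tau)
\qquad\hbox{for all }\tau\in R(p).
\end{equation}

\section{The image of the map $H^1(N(-Y))\ra H^1(N)$}\label{sectvan}

\begin{proposition}\label{vanishing}
Let $n=g-3$ or $n=g-4$, and suppose that $h^0(K-L)\leq n$. Let $(D,p)$ be
general in $C^{(n)}\times C$. Then
\[
\langle G\xi,\tau\rangle_p=0
\]
for all $G\in\wedge^2H^0(L)$, $\xi\in H^1(N(-Y))$ and $\tau\in R(D+p)$.
\end{proposition}

\begin{proof}
Put $H:=K-D$ and $W:=H^0(H)\subset V$, so that $\dim W=r+2$ with $r=1$ or
$2$. Since $D$ is general of degree at least $h^0(K-L)$, we have
\begin{equation}\label{nosections}
H^0(H-L)=0.
\end{equation}

Let $\cE\subset pr_1^*H\oplus pr_2^*H$ be the sheaf of pairs which agree on
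$\Delta$. It is a bundle of rank $2$ with determinant
$(H\boxtimes H)(-\Delta)$. Define
\[
ev:W\otimes\cO_{C^2}\lra\cE,\quad w\longmapsto(w(x),w(y)),
\qquad\cM:=\ker(ev).
\]
Near a point of $\Delta$, a frame of $\cE$ is given by $(1,1)$ and
$(0,y-x)$, and the components of $ev(w)$ in this frame are $w(x)$ and
$\frac{w(y)-w(x)}{y-x}$. So the kernel of $ev$ on the fiber at $(x,y)$ is
$H^0(H-x-y)$, whether or not $x=y$. In particular $\cM\subset N^*$.

By (b), applied to $D+p$, we have $h^0(H-p-x)=r$ for all $x$. Hence $ev$ is
surjective along $C\times p$ and along $p\times C$. The closed set where it
is not surjective thus has two finite projections, and is finite. As the
kernel of a map of vector bundles on a smooth surface, $\cM$ is locally
free. Its rank is $r$, and $\det\cM\cong(\det\cE)^{-1}$ since this holds
outside a finite set. Using $\cM^*\cong\wedge^{r-1}\cM\otimes\det\cE$ and
Lemma \ref{class}, we obtain
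\[
\cM^*(-Y)\cong
\begin{cases}
\cB&\hbox{if }r=1,\\
\cM\otimes\cB&\hbox{if }r=2,
\end{cases}
\qquad\hbox{where }\cB:=(H-L)\boxtimes(H-L).
\]
By \eqref{nosections} and the K\"unneth formula, $H^1(\cB)=0$ and
$H^0(pr_i^*H\otimes\cB)=0$ for $i=1,2$. So the outer terms of the exact
sequence
\[
H^0(\operatorname{im}(ev)\otimes\cB)\lra H^1(\cM\otimes\cB)
\lra W\otimes H^1(\cB)
\]
vanish. Thus $H^1(\cM^*(-Y))=0$ for both values of $r$. It follows that the
map $N\ra\cM^*$ sends $\xi$, hence also $G\xi$, to zero.

Finally, since $ev$ is surjective along $C\times p$, the restriction
$\cM|_{C\times p}$ is the subbundle of $N^*|_{C\times p}$ with fibers
$H^0(K-D-x-p)$. As in \ref{pairing}, an element $\tau\in R(D+p)$ is a
section of $\cM|_{C\times p}\otimes K$. So $\langle G\xi,\tau\rangle_p$
depends only on the image of $G\xi$ in $H^1(\cM^*)$, which is zero.
\end{proof}

\section{The vanishing of $\eta$ on $R$}\label{sectproof}

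We now prove Theorem \ref{main}. Suppose that $d\geq5$ and that $X$ deforms
in the direction $\eta$, and write $\nu(\eta)=F\xi$ as in Lemma
\ref{divisible}. By \ref{jac}, we must show that $\eta$ annihilates $R$. By
Lemma \ref{petri} of the Appendix, it is enough to show that it annihilates
$R(D+p)$ for $(D,p)$ general in $C^{(g-4)}\times C$.

\subsection{Complete pencils}\label{complete}
Suppose $h^0(L)=2$. Then $h^0(K-L)=g+1-d\leq g-4$ by Riemann--Roch. So
Proposition \ref{vanishing} applies with $n=g-4$. Together with
\eqref{compat}, it gives $(\eta,\tau)=\langle F\xi,\tau\rangle_p=0$ for all
$\tau\in R(D+p)$, as required.

\subsection{Incomplete pencils}\label{incomplete}
Suppose $h^0(L)\geq3$. If $h^0(K-L)>0$, Clifford's inequality gives
$h^0(K-L)\leq g-\frac d2<g-2$. So, in any case, Proposition \ref{vanishing}
applies with $n=g-3$. We use it to show that the pairing does not depend on
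the Abel curve.

\begin{lemma}\label{constant}
Let $G\in\wedge^2H^0(L)$. If $G$ vanishes on $C\times q$ for one point $q$,
then $\langle G\xi,\tau\rangle_{p_0}=0$ for every $p_0\in C$ and every
$\tau\in R(p_0)$.
\end{lemma}

\begin{proof}
We first claim that
\begin{equation}\label{skew}
\langle G\xi,\sigma\rangle_p=0
\qquad\hbox{for general $p$ and all }\sigma\in\wedge^2H^0(K-p).
\end{equation}
Indeed, take general points $p,q_1,\ldots,q_{g-1}$ and a basis
$\omega_1,\ldots,\omega_{g-1}$ of $H^0(K-p)$ such that $\omega_i(q_k)=0$
for $k\neq i$. Then $\omega_i\wedge\omega_j$ lies in
$R(\sum_{k\neq i,j}q_k+p)$ for $i<j$, and the claim follows from
Proposition \ref{vanishing} with $n=g-3$.

Now fix $\tau\in R(p_0)$. Let $\omega\in V$ be nonzero and let
$U_\omega\subset C$ be the affine open set where it does not vanish. For
$p\in U_\omega$ put
\[
\beta_p:=\frac{\tau(p,\,\cdot\,)}{\omega(p)}\in V,\qquad
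\tau_p:=\tau-\omega\wedge\beta_p\in R.
\]
We have $\beta_p(p)=0$ because $\tau\in R$. Hence
$\tau_p(p,x)=\tau(p,x)-\omega(p)\beta_p(x)=0$, that is, $\tau_p\in R(p)$.
As $p$ varies, the $\tau_p$ form a regular section of $N^*\otimes pr_1^*K$
on $C\times U_\omega$. Its product with $G\xi$ is an element of
\[
H^1(C\times U_\omega,pr_1^*K)=H^0(\cO_{U_\omega}),
\]
namely the regular function $f_\omega(p)=\langle G\xi,\tau_p\rangle_p$.

Another choice of $\omega$ changes $\tau_p$ by an element of
$R(p)\cap\wedge^2V=\wedge^2H^0(K-p)$. By \eqref{skew}, any two of the
functions $f_\omega$ agree at a general point. Since the $U_\omega$ cover
$C$, these functions glue to a regular function $f$ on $C$, which must be
constant. We have $f(q)=0$ because $G$ vanishes on $C\times q$. On the
other hand $\tau_{p_0}=\tau$, so
$\langle G\xi,\tau\rangle_{p_0}=f(p_0)=0$.
\end{proof}

Let $m:=h^0(L)$. Choose general points $q_1,\ldots,q_m$ and a basis
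$u_1,\ldots,u_m$ of $H^0(L)$ such that $u_i(q_k)=0$ for $k\neq i$. Given
$i<j$, there is an index $k\neq i,j$ because $m\geq3$, and $u_i\wedge u_j$
vanishes on $C\times q_k$. Now $F$ is a linear combination of the
$u_i\wedge u_j$. So Lemma \ref{constant} and \eqref{compat} give
\[
(\eta,\tau)=\langle F\xi,\tau\rangle_p=0
\qquad\hbox{for all $p\in C$ and all }\tau\in R(p).
\]
Since $R(D+p)\subset R(p)$, this completes the proof of Theorem
\ref{main}.\qed

\subsection{}
When $d=4$ we have $h^0(L)=2$ and $h^0(K-L)=g-3$. So neither
\ref{complete} nor \ref{incomplete} applies, in agreement with the
existence of the Prym deformations.

\section{Appendix: Petri's generators of $R$}\label{sectapp}

The following is Petri's construction of the quadrics containing a
canonical curve (see \cite[III.3]{ACGH}), written for tensors which need
not be symmetric.

\begin{lemma}\label{petri}
Let $p_1,\ldots,p_{g-2}$ be general points of $C$ and put $P:=\sum p_i$.
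Then
\[
R=\sum_{i=1}^{g-2}R(P-p_i).
\]
\end{lemma}

\begin{proof}
By (b), $|K-P|$ is a pencil without base points. A basis $\alpha,\beta$ of
$H^0(K-P)$ gives the exact sequence
\[
0\lra\cO_C(P)\lra\cO_C(K)^{\oplus2}
\stackrel{(\alpha,\beta)}{\lra}\cO_C(2K-P)\lra0.
\]
By Riemann--Roch, $h^0(P)=1$ and $h^0(2K-P)=2g-1$. Counting dimensions, we
find $H^0(2K-P)=\alpha V+\beta V$.

Choose $\omega_i\in H^0(K-P+p_i)$ with $\omega_i(p_i)\neq0$. Together with
$\alpha$ and $\beta$, these form a basis of $V$. So any $\tau\in R$ can be
written
\[
\tau=\alpha\otimes a+\beta\otimes b+\sum\omega_i\otimes c_i,
\qquad\hbox{with}\qquad\alpha a+\beta b+\sum\omega_ic_i=0.
\]
Evaluating the last relation at $p_i$ gives $c_i(p_i)=0$. Hence
$\omega_ic_i$ vanishes on $P$, and $\omega_ic_i=\alpha a_i+\beta b_i$ for
some $a_i,b_i\in V$. Then
\[
\tau_i:=\omega_i\otimes c_i-\alpha\otimes a_i-\beta\otimes b_i
\in R(P-p_i),
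\]
and $\tau-\sum\tau_i$ lies in $R(P)\subset R(P-p_1)$.
\end{proof}

\end{document}
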